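\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Existence of Ricci flows via closed manifolds]
{Existence of Ricci flows via pseudolocality on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of F.~He: the Ricci flow can be started
from any complete metric with a lower scalar curvature bound, a quadratic
lower Ricci bound, and an almost Euclidean isoperimetric inequality at a
fixed scale. Such a metric is shown to be a smooth limit of closed manifolds
that satisfy the hypotheses of pseudolocality at every point. These are
obtained by doubling a large domain and dividing the metric by the square of
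a solution of the heat equation. Only the theory of the Ricci flow on closed
manifolds is needed.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton \cite{Ham82} showed that every metric on a closed manifold can be
evolved by the Ricci flow for a short time, and Shi \cite{Shi} did the same
for complete metrics of bounded curvature. Without a curvature bound, the
known existence theorems require other geometric hypotheses; see for instance
Topping \cite{Top}, Cabezas-Rivas and Wilking \cite{CW}, Hochard \cite{Hoc},
and Simon and Topping \cite{ST}. This article gives a simpler proof of the
existence theorem of He \cite[Theorem 1.2]{He}, whose hypotheses are modelled
on those of Perelman's pseudolocality theorem.

Manifolds are connected and of dimension $n\geq 2$, and $S$ denotes the scalar
curvature. Put $I_n=n^n\omega_n$, where $\omega_n$ is the volume of the unit
ball of $\mathbb{R}^n$. A geodesic ball satisfies the \emph{$\delta$-almost
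Euclidean isoperimetric inequality} if every regular domain $\Omega$ inside it
has
\[
 \Area(\partial\Omega)^n\geq(1-\delta)I_n\Vol(\Omega)^{n-1}.
\]
We use pseudolocality only in its original setting of closed manifolds, and
only at the center of the ball \cite[Theorem 10.1]{Per}; see also \cite{KL}.

\begin{thm}[Perelman]\label{thm:pseudo}
Given $n$ and $\alpha>0$, there are $\delta_0\in(0,\frac12]$ and
$\epsilon_0>0$ for which the following holds. Let $h(t)$,
$t\in[0,(\epsilon_0r)^2]$, be a Ricci flow on a closed $n$-manifold. If at
time $0$ the ball $B_{h(0)}(x,r)$ satisfies $S\geq-r^{-2}$ and the
$\delta_0$-almost Euclidean isoperimetric inequality, then
\[
 |\Rm|(x,t)\leq\frac{\alpha}{t}+\frac{1}{(\epsilon_0r)^2},
 \qquad 0<t\leq(\epsilon_0r)^2 .
\]
\end{thm}

We prove He's theorem in the following form.

\begin{thm}\label{thm:main}
Given $n$ and $A>0$, there are positive constants $\delta_1(n,A)$,
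$\epsilon_1(n,A)$ and $\kappa(n)$ for which the following holds. Let
$k,L\geq0$ and $r>0$, and let $(M^n,g)$ be a complete Riemannian manifold
such that
\begin{enumerate}
\item[(i)] $\liminf_{d(p,x)\to\infty}\Ric(x)/d(p,x)^2\geq-L$ for some point
$p\in M$;
\item[(ii)] $S\geq-k$;
\item[(iii)] every ball of radius $r$ satisfies the $\delta_1$-almost
Euclidean isoperimetric inequality.
\end{enumerate}
Put $\bar r=\min\{r,k^{-1/2}\}$, with $\bar r=r$ if $k=0$. Then there is a
smooth complete Ricci flow $g(t)$ on $M\times[0,(\epsilon_1\bar r)^2]$ with
$g(0)=g$ and
\[
 |\Rm|(x,t)\leq\frac At,\qquad
 \Vol_{g(t)}B_{g(t)}(x,\rho)\geq\kappa\rho^n
\]
for all $x\in M$, $0<t\leq(\epsilon_1\bar r)^2$ and $0<\rho\leq\sqrt t$.
\end{thm}

The volume bound says that $g(t)$ is $\kappa$-noncollapsed under the scale
$\sqrt t$. The statement in \cite{He} has the radius
$\min\{r,((L+1)k)^{-1/2}\}$ in place of $\bar r$, and an additive constant in
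the curvature bound, so it follows from Theorem \ref{thm:main}.

He's proof exhausts $M$ by sublevel sets of a Schoen--Yau distance-like
function. Each is made complete by an explicit conformal factor, taken from
\cite{Top,Hoc}, that blows up at the boundary. One must then bound the
curvature of the new metrics and follow the isoperimetric constant through the
boundary layer. These metrics are noncompact, so the argument also needs Shi's
existence theorem, the extension of pseudolocality by Chau, Tam and Yu
\cite{CTY}, and a noncompact version of Perelman's volume estimate. Huang
\cite{Hua} and Chan, Huang and Lee \cite{CHL} follow the same scheme in other
settings.

Cheng \cite{Cheng} proved Theorem \ref{thm:main} without hypothesis (i) and
with an almost Euclidean $\kappa$, improvements that we do not recover. He
repeats the conformal completion along a geometric sequence of times, as in
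\cite{Hoc,ST}, and sums the losses in Wang's local entropy \cite{Wang}. Most
recently, Huang and Peng \cite{HP} have extended pseudolocality to all
complete flows; this is an estimate for a flow that is already given.

Our proof approximates $M$ by \emph{closed} manifolds. Take a slowly varying
cut-off function $\chi$ on $M$, embed a neighborhood of its support
isometrically in any closed manifold $(N,\bar g)$, and for a small $s>0$ set
\begin{equation}\label{eq:idea}
 h=\big(e^{s\Delta}\chi\big)^{-2}\,\bar g .
\end{equation}
Where $\chi=1$, the metric is nearly unchanged. Where $\chi=0$ we know nothing
about $\bar g$, but there it is magnified so much that it is almost Euclidean
at unit scale. The heat equation makes the conformal factor smooth and
positive, and it preserves the lower bound on $\Delta\chi$, which is the only
second order information needed. That bound comes straight from Laplacian
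comparison. Thus the Schoen--Yau function, the boundary layer, and the three
noncompact results listed above all drop out of the proof.

Several of the ideas are borrowed. Closed approximations by doubling were used
in \cite{CW}, where the double is controlled through convexity. Conformal
expansion of the uncontrolled region comes from \cite{Top,Hoc,He}, and Tam
\cite{Tam} smoothed distance-like functions by the heat equation. The lifespan
argument and the passage to the limit are standard, and go as in \cite{He}.
What appears to be new is the construction \eqref{eq:idea}, carried out in
Lemma \ref{lem:closed}.

\section{Proof of existence}

We begin with the usual lifespan bound on a closed manifold.

\begin{lem}\label{lem:life}
Let $\alpha,\delta_0,\epsilon_0$ be as in Theorem \ref{thm:pseudo}. Suppose
that $(N^n,h)$ is closed, that $S\geq-1$, and that all unit balls satisfy the
$\delta_0$-almost Euclidean isoperimetric inequality. Then the Ricci flow from
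$h$ exists on $[0,\epsilon_0^2]$, and
$|\Rm|\leq\alpha t^{-1}+\epsilon_0^{-2}$ for $0<t\leq\epsilon_0^2$.
\end{lem}

\begin{proof}
By \cite{Ham82} there is a maximal solution on some $[0,T_*)$, and its
curvature is unbounded as $t\to T_*$ if $T_*<\infty$. For
$0<t<\min\{T_*,\epsilon_0^2\}$, Theorem \ref{thm:pseudo} with
$r=\sqrt t/\epsilon_0<1$ gives $|\Rm|(\cdot,t)\leq(\alpha+1)/t$. Hence
$T_*>\epsilon_0^2$, and we may apply the theorem with $r=1$.
\end{proof}

Hypothesis (i) enters only through the classical logarithmic cut-off. Bounds
on the Laplacian of a Lipschitz function are meant in the sense of
distributions, and bounds on its gradient hold almost everywhere.

\begin{lem}\label{lem:cutoff}
Let $(M,g)$ be complete and satisfy \textup{(i)}. For any $R,\eta>0$ there is
a compactly supported Lipschitz function $\chi:M\to[0,1]$ with
\[
 \chi=1\ \text{ on }B_g(p,R),\qquad |\nabla\chi|\leq\eta,\qquad
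 \Delta\chi\geq-\eta .
\]
\end{lem}

\begin{proof}
Let $d=d_g(p,\cdot)$. By (i) there is $c>0$ such that
$\Ric\geq-(n-1)c^2\rho^2$ on $B_g(p,\rho)$ for every $\rho\geq1$. Laplacian
comparison gives $\Delta d\leq(n-1)(d^{-1}+c\rho)$ on $\{\rho/2<d<\rho\}$.
Hence $\Delta d\leq Cd$ on $\{d>1\}$, where $C=(n-1)(1+2c)$. On this set
$\gamma=\log d$ satisfies $|\nabla\gamma|\leq1$ and $\Delta\gamma\leq C$.

Fix a smooth nonincreasing function $\phi$, equal to $1$ on $(-\infty,1]$ and
to $0$ on $[2,\infty)$. For $j\geq1$ let $\chi=\phi(\gamma/j)$, with
$\chi(p)=1$. Then $\chi$ has compact support and equals $1$ on $B_g(p,e^j)$.
Since $\phi'\leq0$,
\[
 |\nabla\chi|\leq\frac{\sup|\phi'|}{j},\qquad
 \Delta\chi=\frac{\phi'}{j}\Delta\gamma+\frac{\phi''}{j^2}|\nabla\gamma|^2
 \geq-\frac{C\sup|\phi'|+\sup|\phi''|}{j}.
\]
Take $j$ large.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:closed}
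Let $0<\delta\leq\frac12$. Suppose that $(M,g)$ is complete and satisfies
\textup{(i)}, that $S\geq-\frac14$, and that all balls of radius $2$ satisfy
the $\delta$-almost Euclidean isoperimetric inequality. Then for each integer
$i\geq1$ there is a closed Riemannian manifold $(N,h)$, containing
$U_i=B_g(p,i)$ as an open subset, such that
\begin{enumerate}
\item[(a)] $h\geq g$ on $U_i$, and $\|h-g\|_{C^i(U_i,g)}\leq1/i$;
\item[(b)] $S_h\geq-1$ on $N$;
\item[(c)] all unit balls of $(N,h)$ satisfy the $2\delta$-almost Euclidean
isoperimetric inequality.
\end{enumerate}
\end{lem}

\begin{proof}
If $M$ is compact, take $(N,h)=(M,g)$. Otherwise let $\chi$ be given by Lemma
\ref{lem:cutoff} with $R=i+1$ and $\eta=\delta/(4n^2)$, and choose $R'$ with
$\supp\chi\subset B_g(p,R')$. Let $N$ be the double of a compact connected
smooth domain containing $B_g(p,R'+3)$. By a partition of unity, $N$ has a
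smooth metric $\bar g$ equal to $g$ on $B_g(p,R'+2)$, viewed in the first copy
of the domain. Extend $\chi$ from this ball to $N$ by zero. From now on
$\nabla$ and $\Delta$ refer to $\bar g$.

Since $N$ is compact, there is $\sigma>0$ such that
$\sigma^2|S_{\bar g}|\leq\frac14$ and all $\bar g$-balls of radius $2\sigma$
satisfy the $\delta$-almost Euclidean isoperimetric inequality. Indeed, in
normal coordinates on such balls, $\bar g$ tends uniformly to the Euclidean
metric as $\sigma\to0$.

Let $H_s$ be the heat kernel of $(N,\bar g)$, and for $s>0$ put
\[
 w=e^{s\Delta}\chi=\int_NH_s(\cdot,y)\chi(y)\,dy,\qquad h=w^{-2}\bar g .
\]
The kernel is positive, has total mass one, and satisfies
$\Delta_xH_s=\Delta_yH_s$. Therefore
\begin{equation}\label{eq:w1}
 0<w\leq1,\qquad \Delta w\geq-\eta .
\end{equation}
If $\Ric_{\bar g}\geq-\Lambda$, Bochner's formula gives the standard estimate
$|\nabla w|^2\leq e^{2\Lambda s}e^{s\Delta}|\nabla\chi|^2\leq
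e^{2\Lambda s}\eta^2$. As $s\to0$ we have $w\to\chi$ uniformly on $N$. Since
$\chi=1$ on $U_{i+1}$, local parabolic regularity shows that $w\to1$ smoothly
on $\overline{U_i}$. We can thus fix $s$ so small that (a) holds and
\begin{equation}\label{eq:w2}
 |\nabla w|\leq2\eta\ \text{ on }N,\qquad
 w\leq\sigma\ \text{ outside }\supp\chi .
\end{equation}
Then every $x\in N$ has the following property:
\begin{enumerate}
\item[$(*)$] $w(x)^2S_{\bar g}(x)\geq-\frac14$, and $B_{\bar g}(x,2w(x))$
satisfies the $\delta$-almost Euclidean isoperimetric inequality for $\bar g$.
\end{enumerate}
For $x\in\supp\chi$ this follows from the hypotheses, because $w\leq1$ and
$\bar g=g$ on $B_{\bar g}(x,2)=B_g(x,2)$. For all other $x$ it follows from
$w(x)\leq\sigma$.

The formula for the scalar curvature of a conformal metric, together with
$(*)$, \eqref{eq:w1} and \eqref{eq:w2}, now gives (b):
\begin{align*}
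 S_h&=w^2S_{\bar g}+2(n-1)w\Delta w-n(n-1)|\nabla w|^2\\
    &\geq-\tfrac14-2n\eta-4n^2\eta^2\geq-1 .
\end{align*}

For (c), observe that $|d\log w|_h=|dw|_{\bar g}\leq2\eta$. So for any
$x\in N$,
\begin{equation}\label{eq:osc}
 e^{-2\eta}w(x)\leq w\leq e^{2\eta}w(x)\qquad\text{on }\overline{B_h(x,1)} .
\end{equation}
In particular, a path from $x$ of $h$-length less than $1$ has $\bar g$-length
less than $e^{2\eta}w(x)<2w(x)$. Hence $B_h(x,1)\subset B_{\bar g}(x,2w(x))$.
For a regular domain $\Omega\subset B_h(x,1)$, \eqref{eq:osc} and $(*)$ yield
\[
 \frac{\Area_h(\partial\Omega)^n}{\Vol_h(\Omega)^{n-1}}
 \geq e^{-4n(n-1)\eta}\,
 \frac{\Area_{\bar g}(\partial\Omega)^n}{\Vol_{\bar g}(\Omega)^{n-1}}
 \geq e^{-\delta}(1-\delta)I_n\geq(1-2\delta)I_n .\qedhere
\]
\end{proof}

To take a limit we need three standard estimates. Let $h(t)$, $t\in[0,T]$, be
a Ricci flow on a closed $n$-manifold with $|\Rm|\leq1/t$.
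\begin{enumerate}
\item[(E1)] If $|\Rm|\leq\rho^{-2}$ on $B_{h(0)}(x,\rho)$ at time $0$, then
$|\Rm|(x,t)\leq C(n)\rho^{-2}$ for all $t\in[0,T]$
(Chen \cite[Theorem 3.1]{Chen}).
\item[(E2)] If $|\Rm|\leq K$ on $B_{h(0)}(x,1)\times[0,T]$, and
$|\nabla^j\Rm|\leq K$ on this ball at time $0$ for all $j\leq l$, then
$|\nabla^l\Rm|(x,t)\leq C(n,l,K,T)$ for all $t\in[0,T]$ (the local derivative
estimates with initial bounds, \cite[Theorem 14.16]{Chow}).
\item[(E3)] $d_{h(t)}\geq d_{h(0)}-C(n)\sqrt t$. This is the integral of the
bound $\partial_td_{h(t)}\geq-\frac{10}{3}(n-1)t^{-1/2}$ given by
\cite[Lemma 8.3(b)]{Per} with radius $\sqrt t$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta_0,\epsilon_0$ from Theorem \ref{thm:pseudo} with
$\alpha=\frac12\min\{A,1\}$, and set
\[
 \delta_1=\delta_0/2,\qquad T=\min\{\alpha\epsilon_0^2,\tfrac12\},\qquad
 \epsilon_1=\sqrt T/2 .
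\]
Rescale $g$ so that $\bar r=2$. Then $S\geq-\frac14$, $r\geq2$ and
$(\epsilon_1\bar r)^2=T$, while (i) still holds with some other $L$. Lemma
\ref{lem:closed} with $\delta=\delta_1$ gives closed manifolds $(N_i,h_i)$. By
Lemma \ref{lem:life}, their Ricci flows $h_i(t)$ exist on $[0,T]$ and satisfy
\begin{equation}\label{eq:curv}
 |\Rm|_{h_i(t)}\leq\frac{2\alpha}{t}=\frac{\min\{A,1\}}{t}.
\end{equation}

By (a), $h_i(0)\to g$ smoothly on compact subsets of $M$. For each compact
$E\subset M$, (E1) and then (E2) therefore bound the curvature of $h_i(t)$ and
each of its derivatives on $E\times[0,T]$, uniformly for large $i$. Integrating
the flow equation shows that on this set the metrics $h_i(t)$ are uniformly
equivalent to $g$, with uniform bounds on derivatives of each order
\cite[Lemma 2.4]{Ham95}. By the Arzel\`a--Ascoli theorem, a subsequence
converges smoothly on compact subsets of $M\times[0,T]$ to a Ricci flow $g(t)$
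with $g(0)=g$. By \eqref{eq:curv} it satisfies $|\Rm|\leq A/t$.

Since $h_i\geq g$ on $U_i=B_g(p,i)$, we have $d_{h_i}(p,x)\geq d_g(p,x)$ for
$x\in U_i$. Any path in $M$ from $p$ to $x$ lies in $U_i$ for large $i$, and
by (E3) its $h_i(t)$-length is then at least $d_g(p,x)-C(n)\sqrt t$. In the
limit,
\[
 d_{g(t)}(p,x)\geq d_g(p,x)-C(n)\sqrt t .
\]
So $g(t)$-bounded sets are relatively compact, and $g(t)$ is complete.

Finally, let $0<\rho'<\rho\leq\sqrt t$. The ball $B_{g(t)}(x,\rho)$ is
relatively compact, so it contains $B_{h_i(t)}(x,\rho')$ for large $i$. The
latter has $h_i(t)$-volume at least $\kappa(n)(\rho')^n$ by Lemma
\ref{lem:vol} below. Let $i\to\infty$ and then $\rho'\to\rho$.
\end{proof}

\section{Short-time noncollapsing of the closed solutions}

On closed manifolds, a volume bound at scale $\sqrt t$ already accompanies
Theorem \ref{thm:pseudo}; see \cite[Corollary 10.2]{Per}. Our hypotheses hold
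at every point, so we can instead deduce it directly from the monotonicity of
entropy. The use of a mean value inequality for the entropy minimizer follows
Zhang \cite{Zhang}.

\begin{lem}\label{lem:vol}
Let $h(t)$, $t\in[0,T]$, $T\leq\frac12$, be a Ricci flow on a closed manifold
$N^n$ with $|\Rm|\leq1/t$. Suppose that at time $0$ we have $S\geq-1$ and all
unit balls satisfy the $\frac12$-almost Euclidean isoperimetric inequality.
Then $\Vol_{h(t)}B_{h(t)}(x,\rho)\geq\kappa(n)\rho^n$ for all $x\in N$ and
$0<\rho\leq\sqrt t$, where $\kappa(n)>0$.
\end{lem}

\begin{proof}
Perelman's entropy is
\[
 \mu(h,\tau)=\inf_{\int u^2=1}\int_N
 \Big(\tau\big(4|\nabla u|^2+Su^2\big)-u^2\log u^2\Big)
 -\frac n2\log(4\pi\tau)-n .
\]
By \cite[Sections 3.1 and 4.1]{Per},
\[
 \mu(h(0),t+\rho^2)\leq\mu(h(t),\rho^2)
 \leq\log\frac{\Vol_{h(t)}B_{h(t)}(x,\rho)}{\rho^n}+C(n).
\]
The first inequality is monotonicity. The second holds because
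$|\Rm|\leq\rho^{-2}$ at time $t$: test with a multiple of
$(\rho-d_{h(t)}(x,\cdot))_+$, and use Jensen's inequality and volume
comparison. It remains to prove $\mu(h(0),\tau)\geq-C(n)$ for $0<\tau\leq1$.
Now $\mu(h(0),\tau)=\mu(\tau^{-1}h(0),1)$, and $\tau^{-1}h(0)$ satisfies the
assumptions made on $h(0)$. So we may take $\tau=1$.

The infimum $\lambda$ of the integral is attained by a smooth function $u>0$
\cite{Rot}, which solves $-4\Delta u+Su-u\log u^2=\lambda u$. Thus
$v=e^{\lambda/2}u$ satisfies
\[
 4\Delta v=(S-\log v^2)\,v,\qquad \int_Nv^2=e^\lambda .
\]
Let $y$ be a maximum point of $v$, and put $b=2+\log v(y)^2$. The equation at
$y$ gives $b\geq2+S(y)\geq1$, and on all of $N$ it gives $\Delta v\geq-bv$.
The isoperimetric inequality implies the Sobolev inequality
$\|f\|_{n/(n-1)}\leq C(n)\|\nabla f\|_1$ for $f$ compactly supported in
$B(y,1)$. Moser's mean value inequality (see \cite[Section 5.2]{SC}) therefore
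applies to the subsolution $v$ on $B(y,b^{-1/2})$, and gives
\[
 e^{b-2}=v(y)^2\leq C(n)\,b^{n/2}\int_{B(y,b^{-1/2})}v^2
 \leq C(n)\,b^{n/2}e^\lambda .
\]
Since $\inf_{b\geq1}e^bb^{-n/2}>0$, we conclude that $\lambda\geq-C(n)$.
\end{proof}

\end{document}
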